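\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb}

\newcommand{\ulim}{\mathrm u\mbox{-}\kern-2pt\varinjlim}
\newcommand{\tlim}{\mathrm t\mbox{-}\kern-2pt\varinjlim}
\newcommand{\glim}{\mathrm g\mbox{-}\kern-2pt\varinjlim}
\newcommand{\w}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\ra}[1]{\overrightarrow{#1}}
\newcommand{\la}[1]{\overleftarrow{#1}}
\newcommand{\bs}[1]{\overleftrightarrow{#1}}
\newcommand{\ts}[1]{\overset{\rightleftharpoons}{#1}}
\newcommand{\Ra}{\Rightarrow}
\newcommand{\Ls}{\mathrm{L}}
\newcommand{\Rs}{\mathrm{R}}
\newcommand{\LRs}{\mathrm{LR}}
\newcommand{\RLs}{\mathrm{RL}}
\newcommand{\PTA}{\mathrm{PTA}}
\newcommand{\BB}{\mathcal B}
\newcommand{\IR}{\mathbb R}
\newcommand{\IQ}{\mathbb Q}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Sym}{\mathrm{Sym}}

\theoremstyle{plain}
\newtheorem{theorem}{\indent\sc Theorem}[section]
\newtheorem{proposition}[theorem]{\indent\sc Proposition}
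\newtheorem{lemma}[theorem]{\indent\sc Lemma}
\newtheorem{corollary}[theorem]{\indent\sc Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\indent\sc Definition}
\newtheorem{remark}[theorem]{\indent\sc Remark}
\newtheorem{example}[theorem]{\indent\sc Example}
\newtheorem{problem}[theorem]{\indent\sc Problem}

\begin{document}

\title[Direct limits of towers of topological groups]{Direct limits of towers of topological groups: exact criteria and counterexamples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find a necessary and sufficient passing through condition for a tower of topological groups to have the same direct limit topology in the categories of topological groups and of uniform spaces. We also show that products of neighborhoods taken along a fixed linear order describe the group limit of every tower if and only if the order contains a copy of the rationals. Towers of Polish groups, one of them with anti-discrete group limit, give negative solutions to all three problems of Banakh and Repov\v s on these limits.
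\end{abstract}

\maketitle

\section{Introduction}

Let
$$G_0\subset G_1\subset G_2\subset\cdots$$
be a \emph{tower} of topological groups, which means that each $G_n$ is a topological subgroup of $G_{n+1}$. Among the group topologies on $G=\bigcup_{n\in\w}G_n$ (Hausdorff or not) for which all inclusions $G_n\to G$ are continuous there is a strongest one. The resulting topological group is denoted by $\glim G_n$. We are concerned with describing its topology by products of neighborhoods $U_n\subset G_n$ of the neutral element $e$.

Tatsuuma, Shimomura and Hirai \cite{TSH} proved that the \emph{bamboo-shoot} sets $\bigcup_m U_m\cdots U_0U_0\cdots U_m$ form a base of $\glim G_n$ at $e$ if the tower satisfies the Passing Through Assumption, $\PTA$; see also \cite{HSTH}. Banakh and Repov\v s \cite{BR} obtained the same conclusion for bi-balanced towers. For towers that are balanced or satisfy $\PTA$ they proved more: the one-sided products $\bigcup_mU_0\cdots U_m$ form a base at $e$. Equivalently, $\glim G_n$ has the topology of the uniform direct limit of the groups $G_n$ with their left uniformities. This property is Gl\"ockner's requirement that ``product sets are large'' \cite{Gl1}, and it is equivalent to Gabriyelyan's condition (GC) \cite{Ga}. It is a hypothesis of the theorems on completeness in \cite{Gl2} and on separation and compact sets in \cite{Ga}. The paper \cite{BR} gave no tower in which it fails, and ended with three problems on the possible differences between the direct limit topologies.

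In Section~\ref{s:TPP} we replace the sufficient conditions of \cite{BR} by a necessary and sufficient one (Theorem~\ref{t:main}). It asks only that a small neighborhood in a single group $G_n$ can be moved through a product of small neighborhoods in the later groups. Both $\PTA$ and the balanced property imply it in a few lines. It follows that the four product topologies studied in \cite{BR} are either all equal to the topology of $\glim G_n$ or pairwise distinct. Section~\ref{s:BS} contains a criterion for the bamboo-shoot topology and shows that this topology can be a group topology when (GC) fails. This answers a question from \cite[\S2]{Ga}. In Section~\ref{s:order} we drop all hypotheses on the tower and determine the linear orders whose products always describe $\glim G_n$ (Theorem~\ref{t:order}). Sections~\ref{s:aff} and \ref{s:sym} solve Problems 10.1--10.3 of \cite{BR} in the negative. The counterexamples are two towers of Fr\'echet--Lie groups and a closed tower of copies of $\Sym(\w)$ whose limit $\glim G_n$ is anti-discrete. In Section~\ref{s:OP} we combine them into a tower in which all eight topologies considered in \cite{BR} are different.

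\section{Directed products of neighborhoods}\label{s:top}

Let $\BB_n$ be the family of all open symmetric neighborhoods of $e$ in $G_n$. A sequence $U=(U_n)_{n\in\w}\in\prod_{n\in\w}\BB_n$ will be called a \emph{string}. For a string $U$ and $n\in\w$ put
$$\ra U[n]=\bigcup_{m\ge n}U_nU_{n+1}\cdots U_m,\qquad \la U[n]=\big(\ra U[n]\big)^{-1},$$
and let $\ra U=\ra U[0]$, $\la U=\la U[0]$ and $\bs U=\la U\cdot\ra U$.

By \cite[\S2]{BR}, the sets of the forms $\ra U$, $\la U$, $\ra U\cap\la U$ and $\bs U$ are neighborhood bases at $e$ of four topologies $\ra\tau$, $\la\tau$, $\ts\tau$ and $\bs\tau$ on $G$, for which all left and right shifts are homeomorphisms. The corresponding spaces are denoted by $\ra G$, $\la G$, $\ts G$ and $\bs G$. The inversion interchanges $\ra\tau$ with $\la\tau$ and preserves $\ts\tau$ and $\bs\tau$. The last of these is the \emph{bamboo-shoot topology}.

For a topological group $H$ we write $H^\Ls$, $H^\Rs$, $H^\LRs$, $H^\RLs$ for $H$ with its left, right, two-sided and Roelcke uniformity. Their basic entourages are given by the relations $x\in yW$, $x\in Wy$, $x\in yW\cap Wy$ and $x\in WyW$, where $W$ is a neighborhood of $e$. The symbols $\ulim$ and $\tlim$ stand for direct limits in the categories of uniform and of topological spaces. By \cite[\S\S2, 9, 10]{BR}, the spaces $\ra G$ and $\la G$ carry the topologies of $\ulim G_n^\Ls$ and $\ulim G_n^\Rs$, and the following identity maps are continuous:
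\begin{equation}\label{diagram}
\tlim G_n\to\ulim G_n^\LRs\to\ts G\;
\begin{array}{ccc}\nearrow&\ra G&\searrow\\ \searrow&\la G&\nearrow\end{array}\;
\bs G\to\ulim G_n^\RLs\to\glim G_n.
\end{equation}
Consequently, if one of these spaces is a topological group, then it and all spaces after it coincide with $\glim G_n$.

Each tail $\ra U[n]$ is a neighborhood of $e$ in $\ra G$. Indeed, it contains $\ra V$ if $V_0\cdots V_n\subset U_n$ and $V_k=U_k$ for $k>n$.

The argument for the next lemma is known; compare the proofs of \cite[Theorem A]{Gl2} and \cite[Theorem 2.8]{Ga}, the latter of which follows \cite{TSH}.

\begin{lemma}\label{l:trunc}
For every string $U$ there is a string $V$ such that $\ra V[n]\cap G_m\subset U_n\cdots U_m$ whenever $n\le m$.
\end{lemma}

\begin{proof}
Choose $V_k\in\BB_k$ inductively with $V_k^2\subset U_k$ and $V_{k+1}^2\cap G_k\subset V_k$. Let $x=v_n\cdots v_p\in G_m$, where $v_k\in V_k$. We may assume that $p\ge m$. Put $y_k=v_k\cdots v_p$. For $m\le k<p$ we have $y_{k+1}=(v_n\cdots v_k)^{-1}x\in G_k$. So $y_{k+1}\in V_{k+1}^2$ implies $y_{k+1}\in V_k$ and then $y_k\in V_k^2$. By descending induction $y_m\in V_m^2\subset U_m$, and $x=v_n\cdots v_{m-1}y_m\in U_n\cdots U_m$.
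\end{proof}

\begin{lemma}\label{l:nest}
Let $\mathcal F$ be a family of subsets of $G$, each containing $e$. Assume that for all $O\in\mathcal F$ and $n\in\w$ there are $O'\in\mathcal F$ and $W\in\BB_n$ with $WO'W\subset O$. Then every $O\in\mathcal F$ contains $\ra V\cdot\la V$ for some string $V$.
\end{lemma}

\begin{proof}
Put $O_0=O$ and choose $O_{n+1}\in\mathcal F$ and $V_n\in\BB_n$ with $V_nO_{n+1}V_n\subset O_n$. Then $V_0\cdots V_m\,O_{m+1}\,V_m\cdots V_0\subset O$ for every $m$, and $e\in O_{m+1}$.
\end{proof}

\section{The tail passing property}\label{s:TPP}

\begin{definition}
A tower $(G_n)_{n\in\w}$ has the \emph{tail passing property} if for every $n\in\w$ and every string $U$ there are $V\in\BB_n$ and $W_k\in\BB_k$, $k>n$, such that
$$W_{n+1}\cdots W_m\cdot V\subset U_nU_{n+1}\cdots U_m\quad\text{for all }m>n.$$
\end{definition}

\begin{theorem}\label{t:main}
For every tower of topological groups the following conditions are equivalent\textup{:}
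\begin{enumerate}
\item the tower has the tail passing property\textup{;}
\item for every $n\in\w$ the multiplication $\ra G\times G_n\to\ra G$ is continuous\textup{;}
\item $\ulim G_n^\Ls$ and $\ulim G_n^\Rs$ have the same topology, that is, $\ra\tau=\la\tau$\textup{;}
\item some two of the topologies $\ra\tau$, $\la\tau$, $\ts\tau$, $\bs\tau$ coincide\textup{;}
\item all four of them coincide with the topology of $\glim G_n$\textup{;}
\item $\ulim G_n^\Ls$ and $\glim G_n$ have the same topology.
\end{enumerate}
\end{theorem}

\begin{proof}
Since shifts are homeomorphisms of $\ra G$ and $xy\cdot gv=xg\cdot(g^{-1}yg)v$, the map in (2) is continuous as soon as it is continuous at $(e,e)$.

$(1)\Ra(2)$ The tail passing property gives $\ra W[n+1]\cdot V\subset\ra U$, and $\ra W[n+1]$ is a neighborhood of $e$ in $\ra G$.

$(2)\Ra(1)$ Given $U$, let $U'$ be the string provided by Lemma~\ref{l:trunc}. By (2), there are a string $W$ and $V\in\BB_n$ with $\ra W\cdot V\subset\ra{U'}[n]$. For $m>n$ we get $W_{n+1}\cdots W_mV\subset\ra{U'}[n]\cap G_m\subset U_n\cdots U_m$.

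$(2)\Ra(5)$ Let $\mathcal F$ be the family of all neighborhoods of $e$ in $\ra G$. For $O\in\mathcal F$ and $n\in\w$, condition (2) yields a string $U$ and $W\in\BB_n$ with $\ra U\cdot W\subset O$. We may assume that $W\subset U_n$, and then $W\cdot\ra U[n+1]\cdot W\subset O$. By Lemma~\ref{l:nest}, every $O\in\mathcal F$ satisfies
\begin{equation}\label{e:key}
\ra V\cdot\la V\subset O\quad\text{for some string }V.
\end{equation}
In particular, every set $\ra U$ contains some $\la V$. Taking inverses, we see that every $\la U$ contains some $\ra V$. Hence $\ra\tau=\la\tau$, and the inversion of $\ra G$ is continuous. Both factors in (\ref{e:key}) now belong to $\mathcal F$, so the multiplication of $\ra G$ is continuous at $(e,e)$. Thus $\ra G$ is a topological group, and $\ra G=\bs G=\glim G_n$ by (\ref{diagram}). Finally, $\ra\tau=\la\tau$ implies $\ts\tau=\ra\tau$.

The implications $(5)\Ra(6)$ and $(3)\Ra(4)$ are trivial, and $(6)\Ra(3)$ holds because a group topology is preserved by the inversion.

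$(4)\Ra(3)$ If $\ra\tau$ or $\la\tau$ equals $\ts\tau$ or $\bs\tau$, then it is preserved by the inversion, which gives (3). If $\ts\tau=\bs\tau$, then (3) follows from (\ref{diagram}).

$(3)\Ra(2)$ The inclusion $\la U[n+1]\cdot U_n\subset\la U$ shows that the multiplication $\la G\times G_n\to\la G$ is continuous at $(e,e)$ for every tower.
\end{proof}

Condition (GC) of \cite{Ga} amounts to the equality $\ra\tau=\bs\tau$, so it is equivalent to the conditions above.

We now recover Theorems 3.2 and 4.2 of \cite{BR}. A tower satisfies $\PTA$ if each $G_n$ has a base at $e$ consisting of sets $U\in\BB_n$ with the following property: for all $m\ge n$ and $V\in\BB_m$ there is $W\in\BB_m$ with $WU\subset UV$. For a subgroup $H$ let $\sqrt[H]{U}=\bigcap_{h\in H}hUh^{-1}$. A tower is \emph{balanced} if $V\cdot\sqrt[G_n]{U}$ is a neighborhood of $e$ in $G_{n+2}$ for all $n\in\w$, $V\in\BB_{n+1}$ and $U\in\BB_{n+2}$.

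\begin{proposition}\label{p:old}
Every tower that satisfies $\PTA$ or is balanced has the tail passing property.
\end{proposition}

\begin{proof}
Fix $n$ and a string $U$. Under $\PTA$, take $V\subset U_n$ from the distinguished base of $G_n$, and choose $W_k$ with $W_kV\subset VU_k$ for $k>n$. Then $W_{n+1}\cdots W_mV\subset VU_{n+1}\cdots U_m$.

For a balanced tower put $Z_k=\sqrt[G_{k-2}]{U_k}$ for $k\ge n+2$. Choose $W_{n+1}$ with $W_{n+1}^3\subset U_{n+1}$ and then $W_k$ with $W_k^2\subset W_{k-1}Z_k$ for $k\ge n+2$. By induction on $m$,
$$W_{n+1}\cdots W_{m-1}W_m^2\subset W_{n+1}^2Z_{n+2}\cdots Z_m.$$
The set $V=W_{n+1}\cap G_n$ satisfies $Z_kV=VZ_k$. Therefore $W_{n+1}\cdots W_mV\subset W_{n+1}^3Z_{n+2}\cdots Z_m\subset U_{n+1}\cdots U_m$.
\end{proof}

\begin{remark}
The tail passing property is preserved by finite products of towers, while $\PTA$ and the balanced property pass from a product to its factors. Hence the product of the two towers in \cite[Theorem 6.1 and Example 6.2]{BR}, each of which has exactly one of these two properties, has the tail passing property but neither of the other two.
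\end{remark}

One might hope to test the tail passing property on one later group at a time. This fails even for the following slight weakening of $\PTA$:
\begin{itemize}
\item[$(*)$] for all $n\in\w$ and $U\in\BB_n$ there is $U'\in\BB_n$ such that for all $m\ge n$ and $V\in\BB_m$ there is $W\in\BB_m$ with $WU'\subset UV$.
\end{itemize}
Below, an \emph{interval} is a nonempty finite set of consecutive elements of $\w$.

\begin{example}\label{ex:weak}
\emph{There is a tower of metrizable groups that satisfies $(*)$ but does not have the tail passing property.}

Let $E$ be the real vector space with basis $(e_{w,S})$, where $w$ runs over finite families of pairwise disjoint intervals and $S\subset w$. Put $\|\sum c_{w,S}e_{w,S}\|=\max 2^{|S|}|c_{w,S}|$, and let $E_\e$ be the open $\e$-ball. For an interval $J$ define a linear involution $t_J$ by $t_Je_{w,S}=e_{w,S\triangle\{J\}}$ if $J\in w$, and $t_Je_{w,S}=e_{w,S}$ otherwise. These operators commute, have norm $2$, and form a basis of the Boolean group they generate.

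Let $K_{n,j}$ be generated by the $t_J$ with $\min J\le n$ and $\max J\ge j$. Topologize $K_n=K_{n,0}$ by taking the subgroups $K_{n,j}$ as a base at $e$. For $j\ge n$ all intervals involved in $K_{n,j}$ contain $n$, so each $w$ includes at most one of them. Thus all elements of $K_{n,j}$ have norm at most $2$. Moreover, each vector is fixed by $K_{n,j}$ for large $j$. So $K_n$ acts continuously on $E$, and the groups $G_n=E\rtimes K_n$ form a tower. For $j\ge n$ and $i\ge m\ge n$ we have
$$(E_\delta K_{m,i})(E_\e K_{n,j})\subset E_{2\e}E_\delta K_{n,j}K_{m,i}\subset(E_{2\e}K_{n,j})(E_{2\delta}K_{m,i}),$$
which proves $(*)$.

Let $V$ be any string, with $E_\e\subset V_0$ and $K_{n,j_n}\subset V_n$. Given $r$, choose intervals $J_i=[a_i,b_i]$ with $0<a_1\le b_1<a_2\le\dots<a_r\le b_r$ and $b_i\ge j_{a_i}$. Put $w=\{J_1,\dots,J_r\}$. Since $t_{J_i}\in V_{a_i}$, the conjugate $\frac\e2e_{w,w}$ of $\frac\e2e_{w,\emptyset}\in V_0$ by $t_{J_r}\cdots t_{J_1}$ belongs to $\bs V$. Its norm is $2^{r-1}\e$. So $\bs V\cap E$ is unbounded for every $V$. On the other hand, Lemma~\ref{l:trunc} gives a string $U$ for which $\ra U\cap E$ is bounded. Hence $\ra\tau\ne\bs\tau$, and Theorem~\ref{t:main} applies.
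\end{example}

\section{The bamboo-shoot topology}\label{s:BS}

\begin{theorem}\label{t:BS}
The topology of $\glim G_n$ coincides with $\bs\tau$ if and only if the multiplication $\bs G\times\ra G\to\bs G$ is continuous at $(e,e)$, that is, for every string $U$ there is a string $V$ with $\bs V\cdot\ra V\subset\bs U$.
\end{theorem}

\begin{proof}
The condition is necessary because $\ra V\subset\bs V$. Conversely, assume that it holds. The sets $\bs U$ are symmetric. Applying the condition and its inverted form, for each $U$ we find $V$ with $\la V\cdot\bs V\cdot\ra V\subset\bs U$. In particular $V_n\bs VV_n\subset\bs U$ for all $n$, so Lemma~\ref{l:nest} applies to the family of all bamboo-shoot sets. It gives a string $W$ with $\ra W\cdot\la W\subset\bs V$, and we may assume that $W_n\subset V_n$ for all $n$. Then
$$\bs W\cdot\bs W=\la W\cdot\big(\ra W\cdot\la W\big)\cdot\ra W\subset\bs U.$$
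Thus $\bs G$ is a topological group and coincides with $\glim G_n$.
\end{proof}

In contrast with Theorem~\ref{t:main}, the factor $\ra G$ cannot be replaced here by the individual groups $G_n$. To show this we use the following construction, which is needed again in Section~\ref{s:order}.

Let $(F_w)_{w\in I}$ be a countable family of groups. Assume that each $F_w$ has a finite generating set $X_w$ with $\langle S\rangle\cap\langle T\rangle=\langle S\cap T\rangle$ for all $S,T\subset X_w$, and that each generator $x$ carries a \emph{label} $(a(x),b(x))\in\w^2$. Put
$$F_w(n,j)=\langle x\in X_w:a(x)\le n,\ b(x)\ge j\rangle,\qquad G_{n,j}=\bigoplus_{w\in I}F_w(n,j),$$
and $G_n=G_{n,0}$. For fixed $w$ the group $F_w(n,j)$ is trivial when $j$ is large. Hence $\bigcap_jG_{n,j}=\{e\}$, and each element of $G_n$ centralizes some $G_{n,j}$. So the subgroups $G_{n,j}$, $j\in\w$, form a base at $e$ of a metrizable group topology on $G_n$. Since $G_{n+1,j}\cap G_n=G_{n,j}$, we obtain a tower of countable metrizable groups, the \emph{labelled tower} of the family.

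Call $\alpha:\w\to\w$ \emph{admissible} if it is non-decreasing and $\alpha(n)\ge n$ for all $n$. Let $U^\alpha$ be the string $(G_{n,\alpha(n)})_{n\in\w}$. Every string contains some $U^\alpha$ termwise.

\begin{theorem}\label{t:cox}
There are towers of countable metrizable groups such that, respectively,
\begin{enumerate}
\item $\bs G$ is a topological group but $\ra\tau\ne\bs\tau$, so that \textup{(GC)} fails\textup{;}
\item the maps $G_n\times\bs G\times G_n\to\bs G$, $(u,x,v)\mapsto uxv$, are continuous but $\bs G$ is not a topological group.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix $r\in\{2,3\}$. Let $I$ consist of all sequences $w=(J_1,\dots,J_r)$ of intervals with $\max J_i<\min J_{i+1}$. Let $F_w$ be the symmetric group $S_{r+1}$ with generators $s_i=(i,i+1)$, and give $s_i$ the label $(\min J_i,\max J_i)$. Put $H_i=\{e,s_i\}$.

Let $\alpha$ be admissible. If $s_i\in F_w(n,\alpha(n))$, then $n\in J_i$. So each $F_w(n,\alpha(n))$ is trivial or equal to one of the $H_i$. The group $H_i$ occurs for some $n$ exactly when $i$ belongs to
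$$A(w,\alpha)=\{i:\alpha(\min J_i)\le\max J_i\}.$$
Therefore $\bs{U^\alpha}=\bigoplus_wP_{A(w,\alpha)}$, where $P_A$ is the product $H_r\cdots H_1H_1\cdots H_r$ with the factors $H_i$, $i\notin A$, deleted. The sets $\ra{U^\alpha}$ and $\la{U^\alpha}$ have analogous descriptions. For each $\alpha$ there is $w$ with $A(w,\alpha)=\{1,\dots,r\}$. If $|A|\le2$, then $P_A$ is the subgroup generated by $\{s_i:i\in A\}$.

1. Let $r=2$. All sets $\bs{U^\alpha}$ are subgroups, so $\bs G$ is a topological group. Since $s_2s_1\notin H_1H_2$, no set $\la{U^\alpha}$ is contained in $\ra{U^{\id}}$.

2. Let $r=3$. Then $P_{\{1,2,3\}}=H_3\langle s_1,s_2\rangle H_3$, and $s_1$ commutes with $s_3$. It follows that $H_iP_AH_i=P_A$ for every nonempty $A$ and $i=\min A$.

Given $n$ and an admissible $\alpha$, put $\beta(k)=\alpha(\max\{k,n\})$ and $V=U^\beta_n$. If the $w$-th coordinate of $V$ is $H_i$, then $n\in J_i$ and $i\in A(w,\beta)$. For $l<i$ we have $\max J_l<n\le\beta(\min J_l)$, so $i=\min A(w,\beta)$. Hence $V\bs{U^\beta}V=\bs{U^\beta}\subset\bs{U^\alpha}$. This proves the continuity of the maps in (2) at $(e,e,e)$, and thus everywhere.

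Each element of $P_{\{1,2,3\}}$ sends at least one of the points $3,4$ into $\{3,4\}$. The permutation $(s_2s_1)(s_3s_2)=(1,3)(2,4)$ does not, although both of its factors belong to $P_{\{1,2,3\}}$. So no set $\bs{U^\alpha}\cdot\bs{U^\alpha}$ is contained in $\bs{U^{\id}}$.
\end{proof}

Item (1) also shows that the last two conditions of \cite[Theorem 2.2]{BR} do not imply the first five.

\section{Products along arbitrary linear orders}\label{s:order}

For a linear order $\prec$ on $\w$ and a string $U$ put
$$\Pi^\prec U=\bigcup\{U_{n_1}\cdots U_{n_k}:k\ge1,\ n_1\prec\dots\prec n_k\}.$$
The usual order gives $\ra U$ and its reverse gives $\la U$. The order $\dots\prec4\prec2\prec0\prec1\prec3\prec\dots$ of type $\IZ$ gives a base of $\bs G$ at $e$. Indeed, for this order $\bs V\subset\Pi^\prec U\subset\bs U$, where $V_n=G_n\cap U_{2n}\cap U_{2n+1}$.

Products over all permutations of the factors were used by Roelcke and Dierolf \cite{RD}, and products indexed by $\IQ$ by Bergman \cite[\S6]{Be}, to describe the strongest group topology in which a given filter converges. The implication $(1)\Ra(2)$ below adapts their device to towers. The new point is that no other order will do.

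\begin{theorem}\label{t:order}
There is a tower $(T_n)_{n\in\w}$ of countable metrizable groups such that for every linear order $\prec$ on $\w$ the following conditions are equivalent\textup{:}
\begin{enumerate}
\item $(\w,\prec)$ contains a subset order isomorphic to $\IQ$\textup{;}
\item for every tower $(G_n)_{n\in\w}$ the sets $\Pi^\prec U$ form a neighborhood base at $e$ in $\glim G_n$\textup{;}
\item for the tower $(T_n)_{n\in\w}$ all sets $\Pi^\prec U$ are neighborhoods of $e$ in $\glim T_n$.
\end{enumerate}
\end{theorem}

\begin{proof}
First we check that, for any tower and any order $\prec$, each neighborhood $O_{-1}$ of $e$ in $\glim G_n$ contains some $\Pi^\prec U$. Choose open symmetric neighborhoods $O_n$ of $e$ in $\glim G_n$ with $O_n^3\subset O_{n-1}$ for $n\in\w$. A product of sets $O_n$ with distinct indices $n\ge p$ lies in $O_{p-1}$. This follows by induction on the number of factors: if $q$ is the least index, then the products to the left and to the right of $O_q$ lie in $O_q$, and $O_q^3\subset O_{p-1}$. So $U_n=O_n\cap G_n$ is as required.

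$(1)\Ra(2)$ Let $Q\subset(\w,\prec)$ be a copy of $\IQ$. Every nonempty open order interval of $Q$ contains arbitrarily large integers. So for any countable linear order $A$ and any function $h:A\to\w$ we can construct, one point at a time, an order embedding $\varphi:A\to Q$ with $\varphi(a)\ge h(a)$ in the usual order of $\w$.

Fix a string $U$. Let $A$ consist of a reversed copy $\{n^-:n\in\w\}$ of $(\w,\prec)$ followed by a copy $\{n^+:n\in\w\}$, and let $h(n^\pm)=n$. The string $V_n=G_n\cap U_{\varphi(n^-)}\cap U_{\varphi(n^+)}$ satisfies $(\Pi^\prec V)^{-1}\Pi^\prec V\subset\Pi^\prec U$. Next, for $g\in G_k$ take $A=(\w,\prec)$ and $h(n)=\max\{n,k\}$, and choose $V_n\in\BB_n$ with $gV_ng^{-1}\subset U_{\varphi(n)}$. Then $g(\Pi^\prec V)g^{-1}\subset\Pi^\prec U$. Hence the filter base $\{\Pi^\prec U\}$ is a neighborhood base at $e$ of a group topology on $G$. The inclusions $G_n\to G$ are continuous for this topology, since $U_n\subset\Pi^\prec U$. So all sets $\Pi^\prec U$ are neighborhoods of $e$ in $\glim G_n$, and by the first paragraph they form a base.

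To define $(T_n)$, let $I$ be the set of all finite sequences of elements of $\w^2$. For $w\in I$ let $F_w$ be the free group with one generator for each term of $w$, labelled by this term. Let $(T_n)$ be the labelled tower of this family. The implication $(2)\Ra(3)$ is trivial.

$(3)\Ra(1)$ Let $\sqsubset$ be an order of type $\IQ$ on $\w$. By (3) and the first paragraph, there is an admissible $\beta$ with $\Pi^\sqsubset U^\beta\subset\Pi^\prec U^{\id}$. Fix $r\in\w$ and let $w$ list the pairs $(n,\beta(n))$, $n\le r$. Denote the corresponding generators by $x_n$, and let $x\in F_w$ be their product in $\sqsubset$-increasing order of the indices. Since $x_n\in U_n^\beta$, we have $x\in\Pi^\prec U^{\id}$. Projecting to $F_w$, we get
$$x=u_1\cdots u_k,\qquad u_i\in F_w(m_i,m_i),\qquad m_1\prec\dots\prec m_k.$$
Each $u_i$ is a word in those letters $x_n^{\pm1}$ for which $n\le m_i\le\beta(n)$. The reduced word $x$ arises from the concatenation of these words by deleting letters. Put $\varphi_r(n)=m_i$, where $u_i$ is the word containing the surviving occurrence of $x_n$. Then, for $n,n'\le r$,
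$$n\le\varphi_r(n)\le\beta(n),\qquad\text{and}\qquad n\sqsubset n'\ \Ra\ \varphi_r(n)\preceq\varphi_r(n').$$
By K\"onig's lemma there is a function $\varphi:\w\to\w$ having both properties for all $n,n'$. Its fibers are finite by the first property and $\sqsubset$-convex by the second. As $\sqsubset$ is dense, $\varphi$ is injective. So $\varphi$ embeds $\IQ$ into $(\w,\prec)$.
\end{proof}

\section{Two towers of Fr\'echet--Lie groups}\label{s:aff}

Let $L=(0,\infty)\times\IR$ be the group of increasing affine maps of the line, with multiplication $(a,b)(a',b')=(aa',ab'+b)$. Let $D=\{(a,0):a>0\}$ and $T=\{(1,b):b\in\IR\}$ be its subgroups of dilations and translations. For $M\in\{D,T\}$ consider the closed subgroups
$$G_n=\{g\in L^\w:g(k)\in M\text{ for all }k\ge n\}\cong L^n\times\IR^\w$$
of the Tychonoff product $L^\w$. They form a tower of Polish metabelian Lie groups modelled on Fr\'echet spaces. The next theorem solves Problems 10.3 and 10.1 of \cite{BR}.

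\begin{theorem}\label{t:aff}
\begin{enumerate}
\item For $M=D$ the identity map $\ulim G_n^\RLs\to\glim G_n$ is not a homeomorphism. Hence no other space in \textup{(\ref{diagram})} coincides with $\glim G_n$, and the bamboo-shoot topology is not a group topology.
\item For $M=T$ the identity map $\ts G\to\ulim G_n^\LRs$ is not continuous, although the tower satisfies $\PTA$.
\end{enumerate}
\end{theorem}

\begin{proof}
The set $W=\{(a,b):|b|<\min\{1,a\}\}$ is an open symmetric neighborhood of $e$ in $L$. Put
$$N^\RLs=WMW,\qquad N^\LRs=\bigcup_{m\in M}(mW\cap Wm).$$
We claim that, for $\sharp\in\{\RLs,\LRs\}$, the set
$$O^\sharp=\{g\in G:g(k)\in N^\sharp\text{ for all }k\in\w\}$$
is a neighborhood of $e$ in $\ulim G_n^\sharp$. By \cite[8.1.10]{En} there is a uniformly continuous pseudometric $d$ on $L^\sharp$ such that $\{d<1\}$ lies in the entourage determined by $W$. Let $f(g)=\max_kd(g(k),M)$. On $G_n$ only the coordinates $k<n$ contribute, so $f$ is uniformly continuous on each $G_n^\sharp$ and hence on $\ulim G_n^\sharp$. Since $e\in\{f<1\}\subset O^\sharp$, the claim follows.

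Let $\iota_k:L\to G_{k+1}$ be the embedding onto the $k$-th coordinate. By the definition of the product topology, for every string $V$ there are $k\in\w$ and a neighborhood $W'$ of $e$ in $L$ with
\begin{equation}\label{e:coord}
\iota_k(M)\subset V_0\quad\text{and}\quad\iota_k(W')\subset V_{k+1}.
\end{equation}

1. Let $M=D$. For $(a,b),(a',b')\in W$ the product $(a,b)(\lambda,0)(a',b')$ equals $(a\lambda a',a\lambda b'+b)$, and $|a\lambda b'+b|<a\lambda a'+1$. Hence $(1,2)\notin N^\RLs$.

Given a neighborhood $O$ of $e$ in $\glim G_n$, choose a string $V$ with $V_0V_nV_0\subset O$ for all $n$, and take $k,W'$ as in (\ref{e:coord}). For large $\lambda$ we have
$$(1,2)=(\lambda,0)(1,2/\lambda)(1/\lambda,0)\in DW'D,$$
so $\iota_k(1,2)\in O\setminus O^\RLs$. Thus $O^\RLs$ is not a neighborhood of $e$ in $\glim G_n$.

2. Let $M=T$. Given a string $V$, take $k,W'$ as in (\ref{e:coord}) and $a\ne1$ with $(a,0)\in W'$. For every $t\in\IR$ we have $(a,t)=(1,t)(a,0)=(a,0)(1,t/a)$, so $\iota_k(a,t)\in\ra V\cap\la V$. If $(a,t)\in mW\cap Wm$ for some $m=(1,s)$, then $|t-s|<1$ and $|t-as|<1$, whence $|a-1|\,|t|<a+1$. So $\iota_k(a,t)\notin O^\LRs$ for large $t$. Thus $O^\LRs$ is not a neighborhood of $e$ in $\ts G$.

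To check $\PTA$, use in $G_n$ the base of symmetric open boxes with finitely many relatively compact sides and all other sides equal to $T$. The required inclusion holds coordinatewise, because $T$ is normal in $L$ and because $\bigcap_{x\in C}xBx^{-1}$ is a neighborhood of $e$ whenever $B$ is one and $C$ is relatively compact.
\end{proof}

\section{A tower with anti-discrete direct limit}\label{s:sym}

In this section we solve Problem 10.2 of \cite{BR}, which concerns the separation properties of $\bs G$ and the map $\bs G\to\ulim G_n^\RLs$. We begin with the positive part of the answer.

\begin{proposition}\label{p:T1}
If all groups $G_n$ are Hausdorff, then $\bs G$ is a $T_1$-space.
\end{proposition}

\begin{proof}
Let $e\ne x\in G_p$. We choose $U_n\in\BB_n$, $n\ge p$, so that $x$ is outside the closure of $Q_n=U_n\cdots U_pU_p\cdots U_n$ in $G_n$. This is possible for $n=p$. Once $U_n$ is chosen, $x$ is also outside the closure of $Q_n$ in $G_{n+1}$. So there is $U_{n+1}$ with $U_{n+1}^2xU_{n+1}^2\cap Q_n=\emptyset$, and then $U_{n+1}xU_{n+1}\cap Q_{n+1}=\emptyset$. The set $\bigcup_{n\ge p}Q_n=\la U[p]\cdot\ra U[p]$ is a neighborhood of $e$ in $\bs G$ that misses $x$.
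\end{proof}

For a countably infinite set $\Omega$, let $\Sym(\Omega)$ be the Polish group of all its permutations with the topology of pointwise convergence. We use Neumann's separation lemma \cite[Lemma 2.3]{Ne}: \emph{if all orbits of a group $H$ acting on $\Omega$ are infinite, then for each finite $F\subset\Omega$ there is $h\in H$ with $hF\cap F=\emptyset$.}

\begin{theorem}\label{t:sym}
There is a tower of groups $G_n\cong\Sym(\w)$, each closed in the next, such that
\begin{enumerate}
\item $\bs G$ is a $T_1$-space in which any two nonempty open sets intersect, so it is neither Hausdorff nor Tychonoff\textup{;}
\item $\ulim G_n^\RLs$ and $\glim G_n$ are anti-discrete.
\end{enumerate}
In particular, the identity map $\bs G\to\ulim G_n^\RLs$ is not a homeomorphism.
\end{theorem}

\begin{proof}
Let $\Omega_0=\w$, and let $\Omega_{n+1}$ be the set of injective $k_n$-tuples of elements of $\Omega_n$, where $k_n\ge1$ is specified below. Put $G_n=\Sym(\Omega_n)$. The coordinatewise action on tuples embeds $G_n$ into $G_{n+1}$. This is a topological embedding, since a permutation fixes a tuple exactly when it fixes all its entries. The image is closed because it is a Polish subgroup.

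Let $H_j\subset G_0$ be the pointwise stabilizer of $\{0,\dots,j-1\}$. Let $\Phi_n(j)$ be the set of points of $\Omega_n$ with finite $H_j$-orbit. Then $\Phi_0(j)=\{0,\dots,j-1\}$, and $\Phi_{n+1}(j)$ consists of the injective $k_n$-tuples of elements of $\Phi_n(j)$. So all these sets are finite, and we can define recursively
$$k_n=|\Phi_n(n)|+1.$$
With this choice $\Phi_{n+1}(n)=\emptyset$, that is, all orbits of $H_n$ in $\Omega_{n+1}$ are infinite.

Fix a string $V$ and $x\in G$. Choose $n$ so large that $H_n\subset V_0$ and $x\in G_{n+1}$. There is a finite set $F\subset\Omega_{n+1}$ whose pointwise stabilizer $W\subset G_{n+1}$ lies in $V_{n+1}$. We claim that
\begin{equation}\label{e:off}
\{g\in G_{n+1}:gF\cap F=\emptyset\}\subset WH_nW\subset\bs V.
\end{equation}
By Neumann's lemma there is $h\in H_n$ with $hF\cap F=\emptyset$. If $gF\cap F=\emptyset$, then the bijection $hy\mapsto gy$, $y\in F$, between finite subsets of $\Omega_{n+1}\setminus F$ extends to some $u\in W$. Then $(uh)^{-1}g\in W$, which proves (\ref{e:off}).

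Now take $g\in G_{n+1}$ with $gF$ disjoint from $F\cup xF$. By (\ref{e:off}), both $g$ and $x^{-1}g$ belong to $\bs V$, so $g\in\bs V\cap x\bs V$. As $V$ and $x$ are arbitrary, any two nonempty open subsets of $\bs G$ intersect. Together with Proposition~\ref{p:T1} this gives (1).

It follows that every continuous real function on $\bs G$ is constant. The topologies of $\ulim G_n^\RLs$ and $\glim G_n$ are uniformizable and weaker than $\bs\tau$, so they are anti-discrete.
\end{proof}

Thus the direct limit of a closed tower of nontrivial Polish groups in the category of Hausdorff topological groups can be the trivial group. In particular, the embedding and separation conclusions of \cite[Theorem A]{Gl2} and \cite[Theorem 2.8]{Ga} fail if their extra hypotheses are omitted.

\section{Summary and open problems}\label{s:OP}

None of the arrows in (\ref{diagram}) can be reversed in general, and one tower witnesses this for all of them.

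\begin{corollary}
There is a closed tower of Polish groups for which the eight spaces in \textup{(\ref{diagram})} carry pairwise distinct topologies.
\end{corollary}

\begin{proof}
A homomorphism between the unions of two towers that maps each term continuously into the corresponding term is continuous for each of the eight topologies. Applying this to projections and coordinate embeddings, we see that a finite product of towers induces each of these topologies on its factors. So it suffices to find, for each arrow, a closed tower of Polish groups in which this arrow is not a homeomorphism, and then to take the product.

For the first arrow use $G_n=\IR^\w\times\IR^n$. These groups are abelian, so $\ulim G_n^\LRs=\ulim G_n^\Ls$ has the topology of $\glim G_n$ by Proposition~\ref{p:old} and Theorem~\ref{t:main}. But $\tlim G_n$ is not a topological group, by Yamasaki's theorem \cite[Theorem 4]{Ya} on closed towers of metrizable groups that are not locally compact and not open in one another. For the second arrow use Theorem~\ref{t:aff}(2). The tower of Theorem~\ref{t:aff}(1) serves for the last arrow. By Theorem~\ref{t:main}, its topologies $\ts\tau$, $\ra\tau$, $\la\tau$, $\bs\tau$ are pairwise distinct. For the remaining arrow $\bs G\to\ulim G_n^\RLs$ use Theorem~\ref{t:sym}.
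\end{proof}

The criterion of Theorem~\ref{t:BS} is less simple than the tail passing property. Theorem~\ref{t:cox}(2) excludes the most obvious simplification, but we have not been able to decide another one.

\begin{problem}
Assume that for every string $U$ there is a string $V$ with $\ra V\cdot\ra V\subset\bs U$. Is $\bs G$ a topological group?
\end{problem}

In Theorem~\ref{t:sym} the spaces $\bs G$ and $\ulim G_n^\RLs$ are distinguished by a separation axiom. We do not know whether this is the only obstruction.

\begin{problem}
Is the identity map $\bs G\to\ulim G_n^\RLs$ a homeomorphism whenever $\bs G$ is Tychonoff?
\end{problem}

\end{document}
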